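\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A cross-diffusion system with partial averaging]{Global solutions to a
cross-diffusion system with partial averaging for arbitrary diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cross-diffusion system, obtained by P.-L.~Lions from a Fokker-Planck equation
by partial averaging, is studied on the torus. Its components share one diffusion
coefficient, which depends on their quotients. J\"ungel and Zamponi constructed
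weak solutions for two components under a growth condition on this coefficient.
It is shown that no such condition is needed, in any dimension and for any number
of components. Global weak solutions exist for every continuous positive
coefficient and all positive integrable initial data. If the coefficient and the
data are smooth and positive, there is a unique global classical solution, and this
extends to the model with anisotropic diffusion and drift. Instantaneous smoothing,
uniqueness for continuous data, and exponential convergence at the optimal rate
are also established.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the cross-diffusion system
\begin{equation}\label{1.eq}
  \pa_t u_i=\Delta\big(a(u)u_i\big)+\mu_iu_i,\quad t>0,\quad u_i(0)=u_i^0
  \quad\mbox{in }\T^d,\ i=1,\ldots,m,
\end{equation}
where $\T^d=\R^d/\mathbb{Z}^d$, $d\ge1$, $m\ge2$, $\mu_i\in\R$, and $a$ is a
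positive function on the cone $\cC=(0,\infty)^m$ which is homogeneous of degree
zero. For $m=2$, this means that $a$ is a function of $r=u_1/u_2$.
Lions \cite{Lio15} arrived at this system by integrating a solution to a
Fokker-Planck equation against exponential weights in one of its variables;
see \cite[Section 2]{JuZa17}. If the drift and the correlations of the underlying
It\={o} process are retained, the same procedure gives a system of the form
\begin{equation}\label{1.gen}
  \pa_t u_i=\sum_{j,k=1}^d\pa_j\pa_k(D_{jk}u_i)-\diver(b_iu_i)+c_iu_i,
  \quad i=1,\ldots,m,
\end{equation}
whose coefficients depend on $u$ \cite[Remark 3]{JuZa17}.

J\"ungel and Zamponi \cite{JuZa17} proved that \eqref{1.eq} has a global positive
weak solution if $m=2$, $a\in C^1(0,\infty)$,
\begin{equation}\label{1.JZ}
  r|a'(r)|\le a(r),\quad a(r)\ge\frac{a_0}{r^p+r^{-p}}\quad\mbox{for all }r>0,
\end{equation}
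and the functions $(u_i^0)^{s+2}(u_j^0)^{-s}$ and $\log u_i^0$ are integrable for
some $s\ge p+4$. Their proof rests on an entropy built from these expressions.
Among the powers $a(r)=r^\beta$, it covers $|\beta|\le1$.
Uniqueness, smoothness, more than two components, and system \eqref{1.gen}
are not analyzed there, and we know of no later work which settles these questions.

The theory of related systems does not seem to answer them.
The existence results for $\pa_tu_i=\Delta(p_i(u)u_i)$ in \cite{DLMT15,LeMo17}
require an entropy structure, those of \cite{DeMo24} are perturbative, and
the theory of \cite{Ama93,GaMo24} is local in time for large data.
The recent preprints \cite{SKT26} and \cite{Mus26} treat, respectively, the
two-species Shigesada-Kawasaki-Teramoto model and calibrated stochastic volatility
models, in which the components have different diffusion coefficients.

Our first result is that smooth solutions never blow up.

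\begin{theorem}[Existence of classical solutions]\label{thm.cl}
Let $u^0\in C^\infty(\T^d;\cC)$.

{\rm (i)} If $a\in C^\infty(\cC)$, then \eqref{1.eq} has a unique solution
$u\in C^\infty([0,\infty)\times\T^d;\cC)$.

{\rm (ii)} The same holds for \eqref{1.gen} if $D=(D_{jk})$, $b_i$, $c_i$ are
smooth functions of
$(t,x,u)\in[0,\infty)\times\T^d\times(\overline\cC\setminus\{0\})$,
homogeneous of degree zero in $u$, and $D$ is symmetric and positive definite.
\end{theorem}

The second result removes \eqref{1.JZ}, the differentiability of $a$, and the
entropy condition from the theorem of \cite{JuZa17}. We write
$Q_T=(0,T)\times\T^d$ and set $a(u)u=0$ for $u=0$. A {\em weak solution} to
\eqref{1.eq} is a function $u$ with values in $\cC\cup\{0\}$ a.e.\ such that
$u$, $a(u)u\in L^1(Q_T)^m$ for all $T>0$ and
$$
  \int_0^\infty\!\!\int_{\T^d}u_i\big(\pa_t\phi+a(u)\Delta\phi+\mu_i\phi\big)dxdt
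  +\int_{\T^d}u_i^0\phi(0)dx=0
$$
for all $\phi\in C_c^\infty([0,\infty)\times\T^d)$ and $i=1,\ldots,m$.

\begin{theorem}[Existence of weak solutions]\label{thm.ex}
Let $a:\cC\to(0,\infty)$ be continuous, and let $u^0\in L^1(\T^d)^m$,
$u^0\not\equiv0$, take values in $\cC\cup\{0\}$. Then \eqref{1.eq} has a weak
solution with the following property: if $u_i^0\le Ku_j^0$ for some $i$, $j$, and
$K>0$, then $u_i\le Ke^{(\mu_i-\mu_j)t}u_j$ a.e.
\end{theorem}

Thus $a$ may vanish, blow up, or oscillate at any rate near $\pa\cC$, and the
initial quotients may be unbounded. Under the hypotheses of \cite{JuZa17}, the
solution can be chosen to satisfy the estimates proved there; see Remark
\ref{rem.JZ}.

We call a weak solution {\em nondegenerate} if, for every $T$, the function $a(u)$
lies between two positive constants a.e.\ in $Q_T\cap\{u\neq0\}$. The solution of
Theorem \ref{thm.ex} is nondegenerate if all quotients $u_i^0/u_j^0$ are bounded.
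If $a$ itself lies between two positive constants, every weak solution is
nondegenerate.

\begin{theorem}[Regularity and uniqueness]\label{thm.reg}
Let $a\in C^1(\cC)$, let $u^0$ be as in Theorem \ref{thm.ex}, and let $u$ be any
nondegenerate weak solution to \eqref{1.eq}.

{\rm (i)} On $(\tau,T)\times\T^d$, for all $0<\tau<T$, each $u_i$ lies between two
positive constants, $\na u_i$ is square integrable, and the quotients $u_i/u_j$ are
H\"older continuous. If $a\in C^\infty(\cC)$, then $u$ is smooth for $t>0$.

{\rm (ii)} If $u^0\in C(\T^d;\cC)$, then $u$ is the only nondegenerate weak solution.
\end{theorem}

\begin{theorem}[Large-time asymptotics]\label{thm.time}
Let $a\in C^\infty(\cC)$, $\mu_1=\cdots=\mu_m=\mu$, and let $u$ be as in Theorem
\ref{thm.reg}. Set $\overline u=\int_{\T^d}u^0dx$. For all $k\ge0$ and
$\nu<4\pi^2a(\overline u)$, there is $C>0$ such that
$$
  \|e^{-\mu t}u(t)-\overline u\|_{C^k(\T^d)}\le Ce^{-\nu t},\quad t\ge1.
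$$
\end{theorem}

The threshold $4\pi^2a(\overline u)$ cannot be raised, since data with constant
quotients evolve by the heat equation with diffusivity $a(\overline u)$.
In \cite{JuZa17}, convergence in $L^2$ is shown without a rate.
Two questions remain open. We do not prove positivity or smoothness of degenerate
solutions, and we do not prove uniqueness for data which are discontinuous or
touch $\pa\cC$.

The proofs use that all components solve the {\em same} linear Fokker-Planck
equation. When its coefficient is merely measurable, the solutions can be
unbounded, but the quotient of two positive solutions is H\"older continuous.
This fact belongs to the theory of normalized adjoint solutions, due to Bauman
\cite{Bau84} in the elliptic case and Escauriaza \cite{Esc00} in the parabolic case;
see also \cite[Section 5]{DEK21}. Our observation is that it provides exactly the
a priori estimate needed for \eqref{1.eq}. We derive it directly from the
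Krylov-Safonov inequality, in a form which admits the different drifts in
\eqref{1.gen}. The selection of scales in that proof is in the spirit of the
doubling arguments of \cite{SaYu99}.

Theorem \ref{thm.ex} needs other tools, because ellipticity is lost near $\pa\cC$.
The main step is to show that the region where $u$ is close to $\pa\cC$ contributes
little to $\int\!\!\int a(u)u_i\,dxdt$, however large $a$ is there. For this we use
a truncated form of the duality method of Pierre and Schmitt \cite{PiSc97}.
Compactness is then obtained by splitting the solution according to the value of
$a$, an idea suggested by kinetic formulations \cite{LPT94}.

Section \ref{sec.ref} contains a reformulation of the equations, and Section
\ref{sec.aux} the auxiliary estimates. The four theorems are proved in Sections
\ref{sec.cl}--\ref{sec.time}.


\section{Reformulation of the cross-diffusion system}\label{sec.ref}

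We identify functions on $\T^d$ with periodic functions on $\R^d$ and write
$\overline f=\int_{\T^d}fdx$. The total density and the vector of fractions are
$$
  \rho=u_1+\cdots+u_m,\quad \theta=u/\rho\in\Sigma:=\{\theta\in\cC:\theta_1+\cdots
  +\theta_m=1\}.
$$
The sets $\Sigma_\eps=\{\theta\in\Sigma:\min_i\theta_i\ge\eps\}$ are compact.

Replacing $u_i$ by $e^{-\mu_it}u_i$ and setting
$a(t,u)=a(e^{\mu_1t}u_1,\ldots,e^{\mu_mt}u_m)$, we turn \eqref{1.eq} into
\begin{equation}\label{2.red}
  \pa_tu=\Delta(\alpha u),\quad \alpha=a(t,\theta).
\end{equation}
It suffices to prove Theorems \ref{thm.ex}--\ref{thm.time} for this system.
The masses $\overline u_i$ are conserved, and every linear combination of the
components solves
\begin{equation}\label{2.lin}
  \pa_tz=\Delta(\alpha z).
\end{equation}
If $\alpha$ is smooth, \eqref{2.lin} preserves nonnegativity, so that inequalities
$u_i\le Ku_j$ persist in time. Moreover, smooth positive solutions satisfy
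$\rho\pa_t\theta=\alpha\rho\Delta\theta+2\na(\alpha\rho)\cdot\na\theta$. Hence,
for every smooth function $\chi(t,\theta)$,
\begin{equation}\label{2.chi}
  \pa_t(\rho\chi)-\Delta(\alpha\rho\chi)
  =\rho\chi_t-\alpha\rho\sum_{k=1}^d\pa_k\theta\cdot\chi_{\theta\theta}\pa_k\theta.
\end{equation}

In divergence form, \eqref{1.gen} reads
\begin{equation}\label{2.div}
  \pa_tu=\sum_{j}\pa_j\Big(\sum_kA^{jk}\pa_ku+B^ju\Big)+B^0u,\quad
  A^{jk}=D_{jk}\,\mathrm{Id}+u\otimes\na_uD_{jk}.
\end{equation}
By homogeneity, the matrices $A^{jk}$, $B^j$, $B^0$ depend on $u$ only through
$\theta$. Given $\theta$ and $K\ge1$, let $\Pi\xi=\xi-(\sum_i\xi_i)\theta$ for
$\xi\in\R^m$, and define the positive definite matrix $S=S(\theta)$ by
$$
  \xi\cdot S\xi'=\Big(\sum_i\xi_i\Big)\Big(\sum_i\xi_i'\Big)+K\,\Pi\xi\cdot\Pi\xi'.
$$
Evaluate $A^{jk}$ at $u=\theta$. Since $\Pi\theta=0$ and
$\theta\cdot\na_uD_{jk}=0$, we have
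$$
  \xi\cdot SA^{jk}\xi'=D_{jk}\,\xi\cdot S\xi'
  +\Big(\sum_i\xi_i\Big)(\na_uD_{jk}\cdot\Pi\xi').
$$
The last term is at most $CK^{-1/2}(\xi\cdot S\xi)^{1/2}(\xi'\cdot S\xi')^{1/2}$
in modulus. If $D\ge\lambda\,\mathrm{Id}$ and $K$ is large, it follows that
\begin{equation}\label{2.S}
  \sum_{j,k}\xi^j\cdot SA^{jk}\xi^k\ge\frac\lambda2\sum_j\xi^j\cdot S\xi^j
  \quad\mbox{for all }\xi^1,\ldots,\xi^d\in\R^m.
\end{equation}
In particular, the system is parabolic in the sense of Petrovski.
For \eqref{2.red}, we have $A^{jk}=\delta_{jk}A$, where $A(t,\theta)$ is the Jacobian
matrix of $u\mapsto a(t,u)u$. Then \eqref{2.S} becomes
$\xi\cdot SA\xi\ge\frac\lambda2\xi\cdot S\xi$, with $\lambda$ and $K$ uniform on
$[0,T]\times\Sigma_\eps$.


\section{Some auxiliary lemmas}\label{sec.aux}

In the first three lemmas, $D$, $b$, $c$ are smooth periodic functions of $(t,x)$
with $D=D^\top$, $\lambda\,\mathrm{Id}\le D\le\Lambda\,\mathrm{Id}$, and
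$|b|$, $|c|\le\Lambda$. Constants may depend on $d$, $\lambda$, $\Lambda$, but not
on the smoothness of the coefficients unless we say so. We set
$$
  \cL g=\pa_tg+D:\na^2g+b\cdot\na g+cg,\quad
  \cL^*z=-\pa_tz+\na^2:(Dz)-\diver(bz)+cz,
$$
and $P_R(t,x)=[t-R^2,t]\times B_R(x)$. If $\cL^*z=0$, then
\begin{equation}\label{3.dual}
  \frac{d}{dt}\int z\phi\,dx=\int z\,\cL\phi\,dx
\end{equation}
for test functions $\phi$ on $\T^d$ or on $\R^d$. In particular, the mass of a
positive solution changes at most by the factor $e^\Lambda$ in unit time.

We use the Harnack inequality of Krylov and Safonov \cite{KrSa80}, with time
reversed: if $r\le1$ and $g\ge0$ solves $\cL g=0$ in
$[s-r^2,s+r^2]\times B_{2r}(x)$, then
\begin{equation}\label{3.KS}
  g(s,x)\le Cg(s-r^2,x')\quad\mbox{for }|x'-x|\le r.
\end{equation}
For solutions on $\T^d$, a chain of such inequalities gives
$\max g(s)\le C\min g(s')$ for $s'<s$, where $C$ also depends on $s-s'$ and on the
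distance from $s$ to the terminal time.

\begin{lemma}[Comparison of two solutions]\label{lem.comp}
Let $R\le1$, $K\ge2$, and $2R^2\le t-s\le3R^2$. Let $y$, $z\ge0$ be smooth,
with $\cL^*y=0$ in $P_R(t,x)$ and $\cL^*z=0$ in $[s,t]\times\overline{B_{2KR}(x)}$.
Then
$$
  y(t,x)\int_{B_{KR}(x)}z(s)\le C_K\,z(t,x)\sup_{t-R^2\le\sigma\le t}
  \int_{B_R(x)}y(\sigma).
$$
\end{lemma}

\begin{proof}
By translation and scaling, we may assume that $(t,x)=(0,0)$ and $R=1$. Denote the
supremum by $Y$. Let $0\le\varphi\in C_c^\infty(B_{1/8})$, and let $g\ge0$ solve
$\cL g=0$ in $[s,0]\times B_{2K}$ with $g(0)=\varphi$ and $g=0$ on $\pa B_{2K}$.
The outward conormal derivative of $g$ is nonpositive, so $\int_{B_{2K}}zg$ is
nondecreasing in time. With $M=\inf_{B_K}g(s)$, this gives
\begin{equation}\label{3.low}
  M\int_{B_K}z(s)\le\int z(0)\varphi.
\end{equation}

We claim that $g\le C_KM$ in $E=P_1\setminus P_{1/4}$. When extended by zero to
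positive times, $g$ remains a classical solution away from
$\{0\}\times\operatorname{supp}\varphi$. A point $(\sigma,\xi)\in E$ with
$\sigma\ge-1/16$ satisfies $|\xi|\ge1/4$. We can therefore apply \eqref{3.KS} with
$r=1/16$ and center $\xi$ repeatedly, until the time is less than $-1/16$.
From any point of $E$ with $\sigma<-1/16$, a bounded number of steps with
$r\le1/16$ leads to any point of $\{s\}\times B_K$. This proves the claim.

Choose smooth cut-off functions $\eta$, $\zeta$ with the following properties:
$\eta=1$ in $P_{1/2}$ and $\eta=0$ outside $P_{3/4}$; $\zeta=1$ in
$P_{3/4}\setminus P_{1/2}$ and $\zeta=0$ outside $P_{7/8}\setminus P_{1/3}$.
The function $\zeta^2g^2$ vanishes at the times $-1$ and $0$, and by Young's
inequality, $\cL(\zeta^2g^2)\ge\lambda\zeta^2|\na g|^2-Cg^2\mathbf{1}_E$.
Hence \eqref{3.dual} yields $\int\!\!\int y\zeta^2|\na g|^2\le C_KM^2Y$.
Next, we use \eqref{3.dual} with $\phi=\eta g$. The function
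$\cL(\eta g)=g(\cL\eta-c\eta)+2D\na\eta\cdot\na g$ vanishes outside
$P_{3/4}\setminus P_{1/2}$, so the Cauchy-Schwarz inequality gives
$$
  \int y(0)\varphi=\int\!\!\int y\,\cL(\eta g)\le C_KMY.
$$
We combine this with \eqref{3.low} and let $\varphi$ tend to the Dirac mass at $0$.
\end{proof}

\begin{lemma}[H\"older continuity of quotients]\label{lem.hol}
Let $0<\tau\le1$. Let $\rho>0$, $z$, $f$, $f_0$ be smooth on
$[t_0-\tau,t_0]\times\T^d$ and satisfy
$$
  \cL^*\rho=0,\quad \cL^*z=\diver(\rho f)+\rho f_0,\quad |z|\le\rho,\quad
  |f|,|f_0|\le\Lambda.
$$
There are $C>0$ and $\gamma\in(0,1)$, depending only on $d$, $\lambda$, $\Lambda$,
$\tau$, such that
$$
  \osc_{P_R(t_0,x_0)}\frac{z}{\rho}\le CR^\gamma\quad\mbox{for all }x_0\in\T^d,\
  R^2\le\tau.
$$
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $\overline{\rho(t_0)}=1$. Write $P_R=P_R(t_0,0)$,
$R_0=\sqrt{\tau/8}$, and
$$
  F(R)=\sup_{t_0-R^2\le t\le t_0}\int_{B_R}\rho(t),\quad R\le R_0.
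$$
The function $F$ is nondecreasing and bounded by $e^\Lambda$.

{\em Step 1: lower bound for $F$.} We use a standard barrier. Let
$\ell=R^2+d(t_0-t)/\tau$, $p=(1-|x|^2/\ell)_+$, and $\phi=\ell^{-\kappa}p^2$.
This function is of class $C^{1,1}$. Where $p>0$, we compute
$$
  \ell^{\kappa+1}\cL\phi\ge\frac{\kappa d}{\tau}p^2-Cp+8\lambda,
$$
with $C$ independent of $\kappa$ and $R$. We fix $\kappa$ so large that the
right-hand side is nonnegative. By \eqref{3.dual}, $\int_{\R^d}\rho\phi$ is
nondecreasing. At time $t_0-\tau$, we have $\ell\le d+1$, and $p\ge3/4$ on
$[-\frac12,\frac12]^d$. Therefore,
\begin{equation}\label{3.poly}
  F(R)\ge C^{-1}R^{2\kappa}.
\end{equation}

{\em Step 2: good scales.} Let $K\ge3$, $KR\le R_0$, $s=t_0-3R^2$, and
$Y=\sup_{s\le t\le t_0}\int_{B_{2R}}\rho(t)$. Let
$w=\exp(-\sqrt{1+|x|^2/R^2})$, and let $\zeta(x)$ be a cut-off function which is
supported in $B_{KR}$, equals one in $B_{(K-1)R}$, and varies on the scale $R$. Then
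$\cL(w\zeta)\le CR^{-2}(w\zeta+e^{-K}\mathbf{1}_{B_{KR}})$. By \eqref{3.dual} and
Gronwall's lemma,
$$
  Y\le C_1\int_{B_{KR}}\rho(s)+C_1e^{-K}F(KR),
$$
where $C_1$ does not depend on $K$. We fix $K$ such that
$C_1e^{-K}(4K)^{4\kappa}\le1/2$ and set $R_k=(4K)^{-k}R_0$. An index $k\ge1$ is
called good if $F(R_{k-1})\le(4K)^{4\kappa}F(R_k)$. Since $F(R)\le Y$, we obtain
\begin{equation}\label{3.good}
  Y\le2C_1\int_{B_{KR}}\rho(s)\quad\mbox{if }R=R_k\mbox{ and $k$ is good}.
\end{equation}
If $N$ of the indices $1,\ldots,n$ are not good, then \eqref{3.poly} gives
$$
  e^\Lambda\ge(4K)^{4\kappa N}F(R_n)\ge C^{-1}(4K)^{4\kappa N-2\kappa n}.
$$
Thus $N\le n/2+C$.

{\em Step 3: decay of the oscillation.} Let $k$ be good, $R=R_k$, and let $v\ge0$
solve $\cL^*v=0$ in $P_{4KR}$. We apply Lemma \ref{lem.comp} to $\rho$ and $v$ at a
point $(t,x)\in P_R$, with $K+1$ in place of $K$. Together with \eqref{3.good},
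this shows that
$$
  \frac{v(t,x)}{\rho(t,x)}\ge\delta\,\frac{\int_{B_{KR}}v(s)}{\int_{B_{KR}}\rho(s)}
$$
for a fixed $\delta\in(0,1)$. Now let $\widetilde z$ be any solution to
$\cL^*\widetilde z=0$ in $P_{4KR}$, and let $m_-$ and $m_+$ be the infimum and
supremum of $\widetilde z/\rho$ there. Taking $v=\widetilde z-m_-\rho$ and
$v=m_+\rho-\widetilde z$ and adding the two inequalities, we find that
\begin{equation}\label{3.osc}
  \osc_{P_{R_k}}\frac{\widetilde z}{\rho}\le(1-\delta)
  \osc_{P_{R_{k-1}}}\frac{\widetilde z}{\rho}.
\end{equation}

{\em Step 4: the source term.} Let $r\le R_0$, and let $\widetilde z$ solve
$\cL^*\widetilde z=0$ on $[t_0-r^2,t_0]\times\T^d$ with $\widetilde z=z$ at time
$t_0-r^2$. Then $|\widetilde z|\le\rho$, and we claim that
\begin{equation}\label{3.pert}
  |z-\widetilde z|\le Cr^{1/2}\rho.
\end{equation}
Fix $t\in(t_0-r^2,t_0]$ and a smooth $\varphi>0$ with $\int\rho(t)\varphi=1$.
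Let $g>0$ solve $\cL g=0$ on $[t_0-\tau,t]\times\T^d$ with $g(t)=\varphi$. Then
$\int\rho g=1$ at all times, so $\min_x g\le e^\Lambda$. By \eqref{3.KS},
$\max g(t-\sigma)\le C\max g(t-2\sigma)$ for $\sigma\le\tau/4$. Iterating until
the time lag exceeds $\tau/8$, and then comparing with $\min g(t-\tau/2)$, we get
$\max g(t-\sigma)\le C\sigma^{-C}$. Hence $H=\int\rho g\log g\,dx$ satisfies
$-C\le H(t-\sigma)\le C\log(1/\sigma)$ for $\sigma\le\tau/4$.
Since $\cL(g\log g)=D\na g\cdot\na g/g-cg$, we infer from \eqref{3.dual} that
$$
  \int_{t-2\sigma}^{t-\sigma}\!\int\rho|\na g|
  \le\sigma^{1/2}\bigg(\int_{t-2\sigma}^{t-\sigma}\!\int\rho\frac{|\na g|^2}{g}
  \bigg)^{1/2}\le C\big(\sigma\log(1/\sigma)\big)^{1/2}\le C\sigma^{1/4}
$$
for $\sigma\le\tau/8$. Summation over $\sigma=2^{-j}r^2$, $j\ge1$, gives
$$
  \bigg|\int(z-\widetilde z)(t)\varphi\bigg|
  =\bigg|\int_{t_0-r^2}^t\int\rho(f\cdot\na g-f_0g)\bigg|\le Cr^{1/2}.
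$$
As $\varphi$ is arbitrary, \eqref{3.pert} follows.

Finally, let $j=\lfloor n/4\rfloor$ and $r=R_j$. At least $n/4-C$ of the indices
$j+1,\ldots,n$ are good. By \eqref{3.osc} and \eqref{3.pert}, the oscillation of
$z/\rho$ on $P_{R_n}$ is at most $2(1-\delta)^{n/4-C}+CR_j^{1/2}$. This decays
geometrically in $n$, which proves the lemma.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{lem.bd}
Let $0<\tau\le1$, and let the $C^{\gamma/2,\gamma}$ norms of $D$, $b$, $c$ on
$[t_0-\tau,t_0]\times\T^d$ be at most $N$. Every smooth solution $z>0$ to
$\cL^*z=0$ on this set satisfies
$C^{-1}\overline{z(t_0)}\le z(t_0,x)\le C\overline{z(t_0)}$, where $C$ also depends
on $\tau$, $\gamma$, and $N$.
\end{lemma}

\begin{proof}
Let $\Gamma(s,y;t_0,x)$ be the fundamental solution of $\cL$ with pole $(t_0,x)$,
and let $Z$ be the Gaussian kernel of $\pa_s+D(t_0,x):\na^2$. The parametrix
construction \cite[Chap.~1]{Fri64} gives
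$$
  |\Gamma-Z|\le C(t_0-s)^{(\gamma-d)/2}\exp\big(-|x-y|^2/(C(t_0-s))\big).
$$
As $\int Zdy=1$, we can fix $\delta\le\tau/2$ such that
$\frac12\le\int\Gamma(t_0-\delta,y;t_0,x)dy\le\frac32$ for all $x$.
Let $\cL g=0$ on $\T^d$ with $g(t_0)=\varphi\ge0$ and $\overline\varphi=1$. Then
$\frac12\le\overline{g(t_0-\delta)}\le\frac32$. The Harnack inequality yields
$\max g(t_0-\delta/2)\le C$ and $\min g(t_0-2\delta)\ge C^{-1}$. It remains to use
$\int z(t_0)\varphi=\int z(s)g(s)$ at these two times.
\end{proof}

\begin{lemma}[Higher regularity]\label{lem.high}
Let the coefficients of \eqref{1.gen} be as in Theorem \ref{thm.cl} (ii), and let
$u\ge0$ solve \eqref{1.gen} in distributions on $(t_0-\tau,t_0)\times\T^d$, with
$\na u\in L^2$, $N^{-1}\le\rho\le N$, and $\|\theta\|_{C^{\gamma/2,\gamma}}\le N$.
Then $u$ is smooth on $[t_0-\tau/2,t_0)\times\T^d$. Each derivative is bounded there
in terms of its order, $N$, $\gamma$, $\tau$, and the coefficients.
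\end{lemma}

\begin{proof}
We regard \eqref{2.div} as a linear system with coefficients in
$C^{\gamma/2,\gamma}$. Freeze the matrix $S$ at an arbitrary point. By \eqref{2.S}
and continuity, $S^{1/2}u$ solves a strongly parabolic system in a cylinder of
uniform size around that point. The interior Schauder estimates for such systems
(see \cite{Sch96}) state the following: if the coefficients and the right-hand side
$\diver f+f_0$ have $f$, $f_0\in C^{\gamma/2,\gamma}$ regularity, then the solution
and its gradient belong to $C^{\gamma/2,\gamma}$ in a smaller cylinder, with a bound
in terms of these data and the $L^2$ norm of the solution.
Thus $u$ and $\na u$ are H\"older continuous, and so is $\na\theta$, because
$\rho\ge N^{-1}$. The same estimates, applied to difference quotients, bound all
spatial derivatives by induction. Time derivatives are obtained from the equation.
\end{proof}

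We now turn to \eqref{2.lin} with a smooth coefficient $\alpha>0$, for which
$\cL=\pa_t+\alpha\Delta$. Let $G\in L^1(\T^d)$ solve $-\Delta G=\delta_0-1$, with
the additive constant chosen such that $G\ge0$. For a smooth solution $z$ on
$[0,T]\times\T^d$, we define
$$
  \psi_z(t)=G*z(t)-\int_0^t\overline{\alpha z}\,ds,\quad I_z=\int_{Q_T}\alpha z.
$$
Then
\begin{equation}\label{3.psi}
  \pa_t\psi_z=-\alpha z,\quad \Delta\psi_z=\overline z-z,\quad
  \cL\psi_z=\alpha(\overline z-2z).
\end{equation}
If $z\ge0$, it follows that $-I_z\le\psi_z\le G*z(0)$. For functions with zero mean,
we write $\|z\|_{-1}=\|\na\Delta^{-1}z\|_{L^2(\T^d)}$.

\begin{lemma}[Duality estimates]\label{lem.du}
Let $z\ge0$ be a smooth solution to \eqref{2.lin}. For all $N\ge0$,
\begin{equation}\label{3.trunc}
  \int_{\{\psi_z>N\}}\alpha z\le\int_{\T^d}(G*z(0)-N)_+,\quad
  2\int_{\{\psi_z\le N\}}\alpha z^2\le\overline z(N+1+2I_z).
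\end{equation}
If $\lambda\le\alpha\le\Lambda$ and $0<\tau<T$, then
\begin{equation}\label{3.L2}
  \|z\|_{L^2(Q_T)}\le C_T\|z(0)\|_{L^2(\T^d)},\quad
  \|z\|_{L^2((\tau,T)\times\T^d)}\le C_{\tau,T}\,\overline z.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_z$. The first inequality follows by integrating
$\pa_t(\psi-N)_+=-\alpha z\mathbf{1}_{\{\psi>N\}}$. For the second one, let $\Phi$
be smooth, concave, and nondecreasing, with $\Phi(s)=s$ for $s\le N$ and
$\Phi\le N+1$. By \eqref{3.dual} and \eqref{3.psi},
$$
  \frac{d}{dt}\int z\Phi(\psi)\le\int\alpha z\Phi'(\psi)(\overline z-2z).
$$
We integrate in time and use $0\le\Phi'\le1$ and $-I_z\le\Phi(\psi)\le N+1$.

The first bound in \eqref{3.L2} is a consequence of the usual duality identity
\begin{equation}\label{3.Hm1}
  \frac12\frac{d}{dt}\|z-\overline z\|_{-1}^2=-\int\alpha z(z-\overline z),
\end{equation}
which holds for solutions of either sign. For the second bound, let
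$\pa_th=\alpha\Delta h$ and $h(0)=\psi(0)\ge0$. Since
$\pa_t\psi=\alpha\Delta\psi-\alpha\overline z$, the maximum principle gives
$\psi\le h\le\psi+\Lambda\overline zt$. Thus $\overline{h(\tau)}\le C\overline z$.
The Harnack inequality shows that $h(\tau/2)\le C\overline z$, and so
$\psi\le h\le C\overline z$ for $t\ge\tau/2$. Now apply \eqref{3.trunc} with
$N=\max_{t\ge\tau/2}h$ to $z/\overline z$, and note that
$I_z\le\Lambda T\overline z$.
\end{proof}

\begin{lemma}[Stability]\label{lem.stab}
Let $a\in C^1(\cC)$ and $\eps$, $T>0$. There is $\delta>0$ with the following
property. Let $u=\rho\theta$ and $\widetilde u=\widetilde\rho\,\widetilde\theta$ be
positive square integrable weak solutions to \eqref{2.red} on
$(t_0,t_1)\subset(0,T)$ with the same masses. Assume that $\theta$ is continuous on
$[t_0,t_1]\times\T^d$ with values in $\Sigma_\eps$, that
$|\theta-\widetilde\theta|\le\delta$, and that $(u-\widetilde u)(t_0)\in L^2$. Then
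$$
  \|u-\widetilde u\|_{L^2((t_0,t_1)\times\T^d)}\le C\|(u-\widetilde u)(t_0)\|_{-1},
$$
where $C$ does not depend on $\widetilde u$.
\end{lemma}

\begin{proof}
Let $w=u-\widetilde u$. Then $\pa_tw=\Delta(\widehat Aw)$, where $\widehat A$ is an
average of the matrices $A(t,\vartheta)$ over the segment between $\theta$ and
$\widetilde\theta$. Choose a smooth function $\theta_*$ with values in $\Sigma_\eps$
and $|\theta_*-\theta|\le\delta$, and let $S=S(\theta_*)$. By \eqref{2.S} and the
uniform continuity of $A$ on $[0,T]\times\Sigma_{\eps/2}$, we have
$\xi\cdot S\widehat A\xi\ge c_0|\xi|^2$ for some $c_0>0$ if $\delta$ is small.
The function $W=\Delta^{-1}w(t_0)+\int_{t_0}^t\widehat Aw\,ds$ satisfies
$\Delta W=w\in L^2$ and $\pa_tW=\widehat Aw\in L^2$. Hence
$$
  \frac12\frac{d}{dt}\int\sum_k\pa_kW\cdot S\pa_kW
  \le-c_0\|w\|_{L^2}^2+C\|w\|_{L^2}\|\na W\|_{L^2}+C\|\na W\|_{L^2}^2,
$$
where $C$ involves the first derivatives of $S$. Young's inequality and Gronwall's
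lemma finish the proof.
\end{proof}


\section{Proof of Theorem \ref{thm.cl}}\label{sec.cl}

We start with (ii). Extend the coefficients smoothly to the half-space $\{\rho>0\}$,
keeping the homogeneity and the positivity of $D$. The system is parabolic in the
sense of Petrovski. By the local theory for such systems (\cite{Ama93},
\cite[Section 15.8]{Tay11}), there is a unique smooth solution on a maximal interval
$[0,T^*)$. If $T^*<\infty$, then $u$ cannot stay in a compact subset of the
half-space with all derivatives bounded. Each $u_i$ solves a scalar linear equation
with smooth coefficients and is therefore positive.

Suppose that $T^*<\infty$. Let $\cL$ have the coefficients $D$,
$b=\sum_i\theta_ib_i$, and $c=\sum_i\theta_ic_i$, evaluated along the solution.
They satisfy the bounds of Section \ref{sec.aux} uniformly on $[0,T^*)$, and
$$
  \cL^*\rho=0,\quad
  \cL^*u_i=\diver\big(\rho\,\theta_i(b_i-b)\big)+\rho\,\theta_i(c-c_i).
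$$
By Lemma \ref{lem.hol}, $\theta$ is bounded in $C^{\gamma/2,\gamma}$ on
$[T^*/4,T^*)\times\T^d$, and so are $D$, $b$, $c$. Lemma \ref{lem.bd} shows that
$\rho$ lies between two positive constants on $[T^*/2,T^*)$. By Lemma
\ref{lem.high}, all derivatives of $u$ remain bounded as $t\to T^*$. This is a
contradiction, so $T^*=\infty$.

For (i), fix $T>0$. As explained in Section \ref{sec.ref}, every smooth positive
solution to \eqref{1.eq} satisfies $\theta\in\Sigma_\eps$ on $[0,T]$, where $\eps>0$
depends on $u^0$, $\mu_i$, and $T$, but not on $a$. We replace $a$ by a smooth
positive function on $\overline\Sigma$ which agrees with $a$ on $\Sigma_\eps$, and
apply (ii). This gives existence and uniqueness on $[0,T]$, and $T$ is arbitrary.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

{\em Step 1: approximate solutions.} Let $a_n$ be smooth, positive, and homogeneous
of degree zero, with $a_n\to a$ locally uniformly in $\cC$. Let
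$u_n^0=e^{\Delta/n}u^0$. Theorem \ref{thm.cl} provides smooth positive solutions
$u_n$ to \eqref{2.red} with these data and with $\alpha_n=a_n(t,\theta_n)$.
Fix $T>0$. For every $\eps>0$, there are $\lambda_\eps$, $\Lambda_\eps>0$,
independent of $n$, such that
$$
  \lambda_\eps\le\alpha_n\le\Lambda_\eps\quad\mbox{in }Q_T\setminus E_\eps,
  \quad\mbox{where }E_\eps=\{(t,x)\in Q_T:\theta_n(t,x)\notin\Sigma_\eps\}.
$$
Set $y^0=\min\{1,u_1^0,\ldots,u_m^0\}$ and $\rho^0=\sum_iu_i^0$. By assumption,
$y^0>0$ a.e.\ on $\{\rho^0>0\}$. Therefore,
$$
  \omega_1(\eps)=\int_{\T^d}(2\rho^0-y^0/\eps)_+\to0,\quad
  \omega_2(N)=\int_{\T^d}(G*\rho^0-N)_+\to0
$$
as $\eps\to0$ and $N\to\infty$. By Jensen's inequality, these integrals do not
increase when $e^{\Delta/n}$ is applied to $\rho^0$ and $y^0$. In the next three
steps we omit the index $n$ on the solution. All constants are independent of $n$.

{\em Step 2: the degenerate region.} Let $y$ solve \eqref{2.lin} with
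$y(0)=e^{\Delta/n}y^0$. Then $0\le y\le u_i$ for all $i$. For
$\eps\le\overline y/(4\overline\rho)$, consider the solution $q=y-2\eps\rho$ to
\eqref{2.lin} and its negative part $q_-=\max\{-q,0\}$. We have
$$
  \overline q\ge\overline y/2,\quad q_-\ge\eps\rho\ \mbox{ in }E_\eps,\quad
  \int q_-(0)\le\eps\omega_1(\eps).
$$
Kato's inequality gives $\pa_tq_-\le\Delta(\alpha q_-)$, that is,
\begin{equation}\label{5.kato}
  \frac{d}{dt}\int q_-\phi\le\int q_-\cL\phi\quad\mbox{for all smooth }\phi\ge0.
\end{equation}
The choice $\phi=1$ shows that
\begin{equation}\label{5.mass}
  \int_{E_\eps}\rho\le T\omega_1(\eps).
\end{equation}

To estimate $\alpha\rho$ in $E_\eps$, we build a test function from the potential
$\psi_q=\psi_y-2\eps\psi_\rho$. Let $I=I_\rho$, which is finite for each $n$.
We know that $-I\le\psi_y\le\|G\|_{L^1}$ and $\psi_\rho\ge-I$. Hence
$$
  \psi_q\le\|G\|_{L^1}+I\ \mbox{ in }Q_T,\qquad
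  \psi_q\ge-I-2\ \mbox{ in }\{\psi_\rho\le1/\eps\}.
$$
Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,-I-3]$ and $\Phi'=1$ on
$[-I-2,\infty)$. Then $0\le\Phi(\psi_q)\le M:=\|G\|_{L^1}+2I+3$. By \eqref{3.psi},
$$
  \cL\Phi(\psi_q)\ge\alpha\Phi'(\psi_q)(\overline q-2q)
  \ge\alpha\Phi'(\psi_q)\,\overline q\quad\mbox{in }\{q<0\}.
$$
We take $\phi=M-\Phi(\psi_q)$ in \eqref{5.kato} and integrate in time:
$$
  \overline q\int_{\{\psi_\rho\le1/\eps\}}\alpha q_-\le M\int q_-(0)
  \le M\eps\omega_1(\eps).
$$
The set $\{\psi_\rho>1/\eps\}$ is covered by the first inequality in
\eqref{3.trunc}. Altogether,
\begin{equation}\label{5.flux}
  \int_{E_\eps}\alpha\rho\le C(1+I)\omega_1(\eps)+\omega_2(1/\eps),
\end{equation}
where $C$ is independent of $\eps$.

{\em Step 3: a priori estimates.} Fix $\eps_0$ with $C\omega_1(\eps_0)\le1/2$ in
\eqref{5.flux}. Then
$$
  I\le\Lambda_{\eps_0}T\overline\rho+\tfrac12(1+I)+\omega_2(1/\eps_0),
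$$
so $I$ is bounded uniformly in $n$. By \eqref{5.mass} and \eqref{5.flux},
\begin{equation}\label{5.tight}
  \int_{E_\eps}(1+\alpha)\rho\le\omega(\eps),\quad\mbox{where }\omega(\eps)\to0
  \mbox{ as }\eps\to0,
\end{equation}
and $\omega$ is independent of $n$. Furthermore, \eqref{3.trunc} implies that
$$
  \int_{\{\rho>K\}}\rho\le\omega(\eps)+\frac{1}{\lambda_\eps}
  \bigg(\omega_2(N)+\frac{\overline\rho(N+1+2I)}{2K}\bigg).
$$
Choosing first $\eps$, then $N$, and then $K$, we see that $(\rho_n)$ is uniformly
integrable in $Q_T$. Finally, \eqref{2.chi} with $\chi=|\theta|^2$ gives
\begin{equation}\label{5.grad}
  2\int_{Q_T}\alpha\rho|\na\theta|^2\le\overline\rho.
\end{equation}

{\em Step 4: compactness.} We show that each component of $(u_n)$ is totally bounded
in $L^{3/4}(Q_T)$, with the complete metric $\int_{Q_T}|f-f'|^{3/4}$.
Fix $\eps$, $\delta\in(0,1)$. Choose $J\le C_\eps/\delta$ numbers
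$\beta_j\in[\lambda_{\eps/2},\Lambda_{\eps/2}]$ such that the intervals
$(\beta_j-\delta,\beta_j+\delta)$ cover $[\lambda_{\eps/2},\Lambda_{\eps/2}]$.
There are smooth functions $\chi_j(t,\theta)\ge0$, supported in
$([0,T]\times\Sigma_{\eps/2})\cap\{|a-\beta_j|<\delta\}$, such that
$\sum_j\chi_j\le1$, with equality on $[0,T]\times\Sigma_\eps$.
Let $n$ be so large that $|a_n-a|\le\delta$ on $[0,T]\times\Sigma_{\eps/2}$.

Fix $i$ and set $f_j=\rho\theta_i\chi_j(t,\theta)$. By \eqref{2.chi} and
\eqref{5.grad},
$$
  \pa_tf_j-\beta_j\Delta f_j=\Delta g_j+h_j,\quad g_j=(\alpha-\beta_j)f_j,
$$
where
$$
  \|h_j\|_{L^1(Q_T)}\le C_{\eps,\delta},\quad
  \sum_j\|g_j\|_{L^1(Q_T)}\le2\delta T\overline\rho.
$$
We write $f_j=f_j'+f_j''$, where $f_j'$ solves the heat equation with source $h_j$
and initial value $f_j(0)$, and $f_j''$ solves it with source $\Delta g_j$ and zero
initial value. The solution operator of the heat equation is compact from
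$L^1(\T^d)\times L^1(Q_T)$ to $L^1(Q_T)$ \cite{BaPi84}. Thus the functions $f_j'$
form a relatively compact set in $L^1(Q_T)$ as $n$ varies. The map $g_j\mapsto f_j''$
is a parabolic Calder\'on-Zygmund operator, so it is of weak type $(1,1)$
\cite[Chap.~I, \S5]{Ste93}, uniformly for $\beta_j$ in a compact subset of
$(0,\infty)$. Since $Q_T$ has finite measure,
$\int_{Q_T}|f_j''|^{3/4}\le C_\eps\|g_j\|_{L^1}^{3/4}$. By subadditivity and
H\"older's inequality,
$$
  \int_{Q_T}\Big|\sum_jf_j''\Big|^{3/4}
  \le C_\eps J^{1/4}\Big(\sum_j\|g_j\|_{L^1}\Big)^{3/4}\le C_\eps\delta^{1/2}.
$$
Moreover, $|u_i-\sum_jf_j|\le\rho\mathbf{1}_{E_\eps}$. Hence all but finitely many
terms of the sequence lie within distance $C\omega(\eps)^{3/4}+C_\eps\delta^{1/2}$ of
a relatively compact set. Taking first $\eps$ and then $\delta$ small proves total
boundedness.

{\em Step 5: limit $n\to\infty$.} By Step 4, uniform integrability, and a diagonal
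argument in $T$, a subsequence satisfies $u_n\to u$ a.e.\ and in $L^1(Q_T)$ for every
$T$. On $\{u\neq0\}$, we have $\theta_n\to\theta$ a.e. Fatou's lemma and
\eqref{5.tight} show that $\int_{\{\theta\notin\Sigma_\eps\}}\rho\le\omega(\eps)$.
Thus $u\in\cC\cup\{0\}$ a.e., and a second application of Fatou's lemma gives
$\int_{\{\theta\notin\Sigma_\eps\}}a(t,\theta)\rho\le\omega(\eps)$.

Let $\chi:\Sigma\to[0,1]$ be continuous with compact support and equal to one on
$\Sigma_\eps$. The functions $\chi(\theta_n)\alpha_nu_n$ are bounded by
$C_\chi\rho_n$ and converge a.e., hence in $L^1(Q_T)$, to $\chi(\theta)a(t,\theta)u$.
The corresponding terms with $1-\chi$ have $L^1$ norm at most $\omega(\eps)$.
Consequently,
$$
  \alpha_nu_n\to a(t,u)u\quad\mbox{strongly in }L^1(Q_T),
$$
and we can pass to the limit in the weak formulation. An inequality
$u_i^0\le Ku_j^0$ is inherited by $u_n^0$, $u_n$, and $u$. Undoing the substitution
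of Section \ref{sec.ref} completes the proof.

\begin{remark}\label{rem.JZ}\rm
Assume the hypotheses of \cite[Theorem 1]{JuZa17}, and define $a_n$ by mollifying
$\log a$ in the variable $\log r$. Then $a_n$ satisfies \eqref{1.JZ} with constants
independent of $n$. The entropy of \cite{JuZa17} is convex, so its value at $u_n^0$
does not exceed its value at $u^0$. The a priori estimates of that paper therefore
hold uniformly for $u_n$ and pass to the limit. In this case, our solution is
positive a.e., and $u_i$ and $a(u)u_i$ belong to
$L^\infty(0,T;L^2(\T^d))\cap L^2(0,T;H^1(\T^d))$ for all $T$.
\qed
\end{remark}


\section{Proof of Theorem \ref{thm.reg}}\label{sec.reg}

Fix $T>0$. We set $\alpha=a(t,u)$ where $u\neq0$ and $\alpha=1$ elsewhere. Then
$\lambda\le\alpha\le\Lambda$ in $Q_{T+1}$ for some $\lambda$, $\Lambda>0$.

{\em Step 1: square integrability.} Let $\mathcal M_n$ denote the application of
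$e^{\Delta/n}$ followed by a one-sided mollification in time. The function
$\mathcal M_n\rho$ is smooth and positive. It solves \eqref{2.lin} with the smooth
coefficient $\mathcal M_n(\alpha\rho)/\mathcal M_n\rho\in[\lambda,\Lambda]$.
The second bound in \eqref{3.L2} gives $\rho\in L^2((\tau,T)\times\T^d)$ for all
$\tau>0$. If $u^0\in L^2$, we choose the width of the time mollifier so small that
$(\mathcal M_n\rho)(0)$ is bounded in $L^2$. Then the first bound in \eqref{3.L2}
gives $\rho\in L^2(Q_T)$.

{\em Step 2: linear approximation.} For a.e.\ $\tau>0$, and for $\tau=0$ if
$u^0\in L^2$, the function $u$ is a square integrable solution to \eqref{2.lin} on
$(\tau,T)$ with initial value $u(\tau)\in L^2$. Such a solution is unique. Indeed,
if $w$ is the difference of two solutions and $W=\int_\tau^t\alpha w\,ds$, then
$\Delta W=w$ and
$$
  \int_\tau^T\!\!\int\alpha|w|^2=\int_\tau^T\!\!\int\pa_tW\cdot\Delta W
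  =-\frac12\|\na W(T)\|_{L^2}^2\le0.
$$
Let $\alpha_n$ be smooth, with $\lambda\le\alpha_n\le\Lambda$ and
$\alpha_n\to\alpha$ a.e. Let $u_n=\rho_n\theta_n$ solve the linear equation
$\pa_tu_n=\Delta(\alpha_nu_n)$ with $u_n(\tau)=e^{\Delta/n}u(\tau)$. By \eqref{3.L2}
and uniqueness, $u_n\rightharpoonup u$ weakly in $L^2((\tau,T)\times\T^d)$.

{\em Step 3: regularity.} Let $\tau<\tau_1<\tau_2<\tau_3<T$. By Lemma \ref{lem.hol},
$(\theta_n)$ is bounded in $C^{\gamma/2,\gamma}([\tau_1,T]\times\T^d)$.
We also apply Lemma \ref{lem.comp} to two components of $u_n$, with
$2R^2=\min\{1,\tau_1-\tau\}$ and $K$ so large that $B_{KR}$ contains a unit cube.
This gives $u_{n,i}/u_{n,j}\le C\overline u_i/\overline u_j$ for $t\ge\tau_1$.
Hence a subsequence of $(\theta_n)$ converges uniformly on $[\tau_1,T]\times\T^d$ to
a H\"older continuous function $\theta$ with values in some $\Sigma_\eps$, and
$u=\rho\theta$.

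We may now redefine $\alpha=a(t,\theta)$ for $t\ge\tau_1$, since this changes
$\alpha$ only where $u=0$. We repeat Step 2 from an admissible time in
$(\tau_1,\tau_2)$, with $(\alpha_n)$ bounded in $C^{\gamma/2,\gamma}$. Lemma
\ref{lem.bd} shows that each $u_i$ lies between two positive constants for
$t\ge\tau_2$. Next, we apply Lemma \ref{lem.stab} to
$\widetilde u(t,x)=u(t,x+h)$ for small $h$, starting from an admissible time
$t_0\in(\tau_2,\tau_3)$. As $\|(u-\widetilde u)(t_0)\|_{-1}\le C|h|\|u(t_0)\|_{L^2}$,
we obtain $\na u\in L^2((\tau_3,T)\times\T^d)$. If $a$ is smooth, we modify it outside
$\Sigma_\eps$ and conclude from Lemma \ref{lem.high} that $u$ is smooth for
$t>\tau_3$. Since $\tau_3$ can be arbitrarily small, (i) follows.

{\em Step 4: continuity at $t=0$.} Let $u^0\in C(\T^d;\cC)$, and take $\tau=0$ in
Step 2. Then $\theta_n$ takes values in a fixed set $\Sigma_\eps$. The initial values
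$\theta_n^0$ are equicontinuous, and $\rho_n^0$ lies between two fixed positive
constants. Fix $i$ and a point $(t,x)$ with $t=2R^2\le1$. Let $y$ solve
$\pa_ty=\Delta(\alpha_ny)$ with
$y(0)=\rho_n^0\,|\theta_{n,i}^0-\theta_{n,i}^0(x)|$. Then
$|u_{n,i}-\theta_{n,i}^0(x)\rho_n|\le y$. The weight
$w(\xi)=\exp(-\sqrt{1+|\xi-x|^2/R^2})$ satisfies $|\Delta w|\le CR^{-2}w$. Hence
$\int_{B_R(x)}y(\sigma)\le C\int_{\R^d}y(0)w$ for $\sigma\le t$.
Lemma \ref{lem.comp}, with $z=\rho_n$ and $s=0$, yields
$$
  |\theta_{n,i}(t,x)-\theta_{n,i}^0(x)|\le\frac{y(t,x)}{\rho_n(t,x)}
  \le C\int_{\R^d}|\theta_n^0(x+R\xi)-\theta_n^0(x)|e^{-|\xi|}d\xi.
$$
The right-hand side tends to zero as $t\to0$, uniformly in $n$ and $x$. Therefore
$\theta$ is continuous on $[0,T]\times\T^d$, with $\theta(0)=u^0/\rho^0$.

{\em Step 5: uniqueness.} Let $\widetilde u$ be a second nondegenerate weak solution
with the same data. Steps 1--4 apply to it as well. Let $t_0\in[0,T]$ be maximal
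such that $u=\widetilde u$ on $(0,t_0)$, and suppose that $t_0<T$. By weak continuity
in time, $u(t_0)=\widetilde u(t_0)$. By Step 4, $\theta(t_0)=\widetilde\theta(t_0)$,
and $|\theta-\widetilde\theta|$ is uniformly small on some interval $[t_0,t_1]$ with
$t_1>t_0$. Lemma \ref{lem.stab} gives $u=\widetilde u$ on $(t_0,t_1)$, which
contradicts the choice of $t_0$. This proves (ii).


\section{Proof of Theorem \ref{thm.time}}\label{sec.time}

Since the $\mu_i$ coincide, the coefficient in \eqref{2.red} is $\alpha=a(\theta)$.
By Theorem \ref{thm.reg}, $u$ is smooth and positive for $t>0$, so $\theta$ stays in
some $\Sigma_\eps$ for $t\ge1/2$. We apply Lemmas \ref{lem.hol}, \ref{lem.bd}, and
\ref{lem.high} on time intervals of fixed length. They show that, for $t\ge1$, $\rho$
is bounded away from zero and all derivatives of $u$ are bounded. By interpolation,
any linear combination $z$ of the components of $u$ then satisfies
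\begin{equation}\label{7.int}
  \|z-\overline z\|_{C^k}\le C_{k,\eta}\|z-\overline z\|_{-1}^{1-\eta}
  \quad\mbox{for }t\ge1,\ k\ge0,\ 0<\eta<1.
\end{equation}

Let $\theta_\infty=\overline u/\overline\rho$, $a_\infty=a(\overline u)$, and
$z=u-\theta_\infty\rho$. The components of $z$ have zero mean and solve
\eqref{2.lin}. By \eqref{3.Hm1} and Poincar\'e's inequality,
$$
  \frac{d}{dt}\|z\|_{-1}^2\le-8\pi^2\min_x\alpha(t,x)\,\|z\|_{-1}^2.
$$
As $\alpha$ is bounded away from zero, this and \eqref{7.int} show that
$\theta-\theta_\infty=z/\rho\to0$ uniformly. Hence $\min_x\alpha\to a_\infty$.
Using the two inequalities once more, we find that $z$, and with it
$\alpha-a_\infty$, is $O(e^{-\nu t})$ in every $C^k(\T^d)$ for every
$\nu<4\pi^2a_\infty$. In the equation
$$
  \pa_tu-a_\infty\Delta u=\Delta\big((\alpha-a_\infty)u\big),
$$
the right-hand side has zero mean and is $O(e^{-\nu t})$ in $L^2(\T^d)$. Duhamel's
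formula gives $\|u(t)-\overline u\|_{L^2}\le Ce^{-\nu t}$ for all such $\nu$, and
\eqref{7.int} completes the proof.


\begin{thebibliography}{99}

\bibitem{Ama93} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and
parabolic boundary value problems. In: {\em Function Spaces, Differential Operators
and Nonlinear Analysis}, pp.~9--126. Teubner, Stuttgart, 1993.

\bibitem{BaPi84} P.~Baras and M.~Pierre. Probl\`emes paraboliques semi-lin\'eaires
avec donn\'ees mesures. {\em Applicable Anal.} 18 (1984), 111--149.

\bibitem{Bau84} P.~Bauman. Positive solutions of elliptic equations in nondivergence
form and their adjoints. {\em Ark. Mat.} 22 (1984), 153--173.

\bibitem{DLMT15} L.~Desvillettes, T.~Lepoutre, A.~Moussa, and A.~Trescases. On the
entropic structure of reaction-cross diffusion systems. {\em Commun. Partial Diff.
Eqs.} 40 (2015), 1705--1747.

\bibitem{DeMo24} L.~Desvillettes and A.~Moussa. Perturbative global solutions of a
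large class of cross diffusion systems in any dimension. arXiv:2403.00391.

\bibitem{DEK21} H.~Dong, L.~Escauriaza, and S.~Kim. On $C^{1/2,1}$, $C^{1,2}$, and
$C^{0,0}$ estimates for linear parabolic operators. arXiv:1912.08762.

\bibitem{Esc00} L.~Escauriaza. Bounds for the fundamental solution of elliptic and
parabolic equations in nondivergence form. {\em Commun. Partial Diff. Eqs.} 25
(2000), 821--845.

\bibitem{Fri64} A.~Friedman. {\em Partial Differential Equations of Parabolic Type}.
Prentice-Hall, Englewood Cliffs, 1964.

\bibitem{GaMo24} I.~Gallagher and A.~Moussa. The Cauchy problem for quasi-linear
parabolic systems revisited. arXiv:2407.08226.

\bibitem{JuZa17} A.~J\"ungel and N.~Zamponi. A cross-diffusion system derived from a
Fokker-Planck equation with partial averaging. {\em Z. Angew. Math. Phys.} 68 (2017),
no.~28.

\bibitem{KrSa80} N.~V.~Krylov and M.~V.~Safonov. A certain property of solutions of
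parabolic equations with measurable coefficients. {\em Izv. Akad. Nauk SSSR Ser. Mat.}
44 (1980), 161--175.

\bibitem{LeMo17} T.~Lepoutre and A.~Moussa. Entropic structure and duality for
multiple species cross-diffusion systems. {\em Nonlinear Anal.} 159 (2017), 298--315.

\bibitem{Lio15} P.-L.~Lions. Some new classes of nonlinear Kolmogorov equations.
Lecture, Vienna, 2015; as reported in \cite{JuZa17}.

\bibitem{LPT94} P.-L.~Lions, B.~Perthame, and E.~Tadmor. A kinetic formulation of
multidimensional scalar conservation laws and related equations. {\em J. Amer. Math.
Soc.} 7 (1994), 169--191.

\bibitem{Mus26} S.~Mustapha. Well-posedness of calibrated stochastic volatility
models via mutual information. arXiv:2612.49511.

\bibitem{PiSc97} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with
dissipation of mass. {\em SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{SaYu99} M.~V.~Safonov and Y.~Yuan. Doubling properties for second order
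parabolic equations. {\em Ann. Math.} 150 (1999), 313--327.

\bibitem{Sch96} W.~Schlag. Schauder and $L^p$ estimates for parabolic systems via
Campanato spaces. {\em Commun. Partial Diff. Eqs.} 21 (1996), 1141--1175.

\bibitem{Ste93} E.~M.~Stein. {\em Harmonic Analysis}. Princeton University Press,
Princeton, 1993.

\bibitem{Tay11} M.~E.~Taylor. {\em Partial Differential Equations III. Nonlinear
Equations}. Second edition. Springer, New York, 2011.

\bibitem{SKT26} Global classical solutions and uniform boundedness for the
two-species SKT system. Preprint, arXiv:2612.32914.

\end{thebibliography}

\end{document}
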